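# On optimal rates and efficient estimation for long-memory LARCH processes

Claude

*Autonomous unpublished manuscript*

We consider a LARCH process with weights $b_j=cj^{d-1}$ that is observed only at times $1,\dots,n$. Beran and Schützner [*Bernoulli* **15** (2009) 1057–1081] estimated its parameters at rates up to $n^{1/2-d}$ and asked how far this can be improved. We show that the optimal rate is $(n\log^2n)^{1/2-d}$ for every $0<d<1/2$. An estimator attaining this rate is constructed. It is asymptotically normal with an explicit variance and needs only second moments of the process. A local asymptotic minimax bound shows that no estimator of the intercept converges faster, even if the smooth innovation density and the other parameters are known. The variance obtained is the smallest that can be guaranteed for all innovation laws.

## 1. Introduction

Robinson (1991) proposed the linear ARCH (LARCH) model for returns whose volatility has long memory and reacts to the sign of past returns. We study its parametric version

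$$X_t=\varepsilon_t\sigma_t,\qquad \sigma_t=a+\sum_{j\ge1}b_jX_{t-j},\qquad b_j=cj^{d-1},\tag{1}$$

under the following assumptions.

(A1) The $\varepsilon_t$ are i.i.d. with a continuous distribution, mean 0, variance 1 and finite fourth moment.

(A2) $b=\sum b_j^2<1$, and $\theta=(d,c,a)$ is interior to a known compact box $D\times[c_l,c_u]\times[a_l,a_u]\subset(0,\frac12)\times(0,\infty)^2$.

The stationary solution is the orthogonal series

$$\sigma_t=a+a\sum_{k\ge1}\sum_{j_1,\dots,j_k\ge1}b_{j_1}\cdots b_{j_k}\,\varepsilon_{t-j_1}\cdots\varepsilon_{t-j_1-\cdots-j_k}\tag{2}$$

(Giraitis *et al.* (2000)), and $EX_t^2=E\sigma_t^2=a^2/(1-b)$.

Beran and Schützner (2009) applied a smoothed pseudo-likelihood to the last $n^\beta$ observations. Under a fifth moment condition on $X_t$, their Theorem 4 gives asymptotic normality at rate $n^{\beta/2}$ for $\beta<1-2d$. At $\beta=1-2d$ it gives the rate $n^{1/2-d}$. Grublytė *et al.* (2017) obtained the rates $n^{\beta/2}$ for a quadratic ARCH model. Finite order LARCH models are treated by Francq and Zakoïan (2010) and Truquet (2014). Bardet (2021, Corollary 3.8) states a $\sqrt n$ central limit theorem for all three parameters of (1). Corollary 1 below shows that this statement cannot hold for the intercept $a$.

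Put $\alpha=\frac12-d$, $\tau=1-d$, $K_d=\Gamma(1-2d)\Gamma(2-2d)$ and

$$r_n=(n\log^2n)^{\alpha},\qquad V(\nu)=\frac{a^2c^2}{1-b}\,K_d\Big(\frac{\pi}{\nu}\Big)^{2-4d}.$$

We construct an estimator with $r_n(\hat a_n-a)\to N(0,V(d))$ whose other two components converge polynomially faster. We then prove that the rate $r_n$ and the constant $V(d)$ are optimal.

The starting point is the decomposition, for $t\ge1$,

$$\sigma_t=m(t)+c\bar Y_t(d),\qquad m(t)=a+c\sum_{s\ge0}(t+s)^{d-1}X_{-s},\qquad \bar Y_t(d)=\sum_{j<t}j^{d-1}X_{t-j}.\tag{3}$$

The random function $m$ is analytic and tends to $a$ at infinity. It can be estimated almost at rate $\sqrt n$ within the sample. This precision allows extrapolation to a horizon of order $n\log^2n$, but no further. Related deterministic extrapolation problems are studied by Demanet and Townsend (2019) and Grabovsky and Hovsepyan (2021).

Section 2 provides a law of large numbers and negative moments of $\sigma_t$. The estimator and the lower bound are given in Section 3, and Section 4 describes what remains open. Four lemmas are proved in the Appendix. Throughout, $C$ denotes constants independent of $n$ and of time indices, and $E_s$, $P_s$ denote conditioning on $\mathcal F_s=\sigma(\varepsilon_u,u\le s)$.

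## 2. Ergodicity and negative moments

### 2.1. Ergodicity

**Proposition 1.** *Assume* (A1) *and* (A2).

(a) *If $(u,g_1,g_2,\dots)\in\ell^2$ is not zero, then $u+\sum g_jX_{-j}\ne0$ almost surely.*

(b) *Let $Y_t=\sum_{j\ge1}g_jX_{t-j}$, where the $g_j$ lie in a Hilbert space and $\|g_j\|\le Cj^{-1/2-\delta}$ with $0<\delta\le\alpha$. If $\Phi$ is a bounded Lipschitz map into a Hilbert space, then*

$$E\max_{k\le\ell}\Big\|\sum_{t=1}^k\big(\Phi(Y_t)-E\Phi(Y_0)\big)\Big\|\le C\ell^{1-\delta/4}.$$

**Proof.** (a) Given $\mathcal F_{t-2}$, $\sigma_t$ is affine in $\varepsilon_{t-1}$ with slope $c\sigma_{t-1}$. Hence $P(\sigma_t=0,\sigma_{t-1}\ne0)=0$. On $\{\sigma_t=0\}$ all earlier $X_s$ therefore vanish, which forces $\sigma_t=a$. So $\sigma_t\neq0$ almost surely. Now condition on $\mathcal F_{-j-1}$, where $g_j$ is the first nonzero coefficient.

(b) Expand $Y_t$ by (2) and delete the terms with $j_1+\dots+j_k>m$. In each such term some $j_i$ exceeds $m/k$. The mean squared error is thus at most $C\sum_kk(m/k)^{-2\delta}b^{k}\le Cm^{-2\delta}$. The remaining sequence is $m$-dependent, so a centered sum of $k$ terms has expected norm at most $C(km^{-\delta}+\sqrt{km})$. For $m=\lceil\sqrt k\rceil$ this is at most $Ck^{1-\delta/2}$. Cutting $[1,\ell]$ into pieces of length about $\sqrt\ell$ gives the maximal inequality. □

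### 2.2. Negative moments

The following conditions are used only for lower bounds.

(F) $\varepsilon_t$ has a density $f$ such that $\{f>0\}$ is an interval, $\sqrt f$ is absolutely continuous on $\mathbb R$, and $\int(1+x^2)((\sqrt f)')^2dx<\infty$.

(R) $\varepsilon_t$ takes values in a compact subset of $(-2^{d-1}/c,\infty)$.

Normal and Student densities satisfy (F). Note that (F) makes $f$ continuous and bounded.

**Proposition 2.** *Assume* (A1) *and* (A2).

(a) *Under* (F), *$E|\sigma_0|^{-\gamma}<\infty$ for some $\gamma>0$.*

(b) *Under* (R), *$E|\sigma_0|^{-\gamma}<\infty$ for every $\gamma>0$.*

**Proof.** For $u<0$ define recursively $G_u=b_{|u|}+\sum_{u<v<0}b_{v-u}\varepsilon_vG_v$. Then $\sigma_0$ is affine in $\varepsilon_u$ with slope $\sigma_uG_u$, and $G_u$ is independent of $\mathcal F_u$. The moment $EG_u^2$ is the sum over $k\ge1$ of the $k$-fold convolutions of $(b_j^2)$ at $|u|$. The largest of $k$ lags is at least $|u|/k$, so

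$$EG_u^2\le b_{|u|}^2\sum_kk^3b^{k-1}\le Cb_{|u|}^2.\tag{4}$$

(a) Let $U_s=E_s\sigma_0^2$ and $m_s(u)=E_s\sigma_u$. Iterating (1) gives

$$\sigma_0=m_s(0)+\sum_{s<u<0}m_s(u)\varepsilon_uG_u.$$

Let $F=m_s(0)+\sum_{s<u<0}m_s(u)b_{|u|}\varepsilon_u$. By orthogonality and (4), $U_s\ge E_sF^2=E_s(\sigma_0F)\ge U_s/C$. Also $E_sF^4\le CU_s^2$. Hölder's inequality gives

$$U_s/C\le \sqrt{c_1}\,U_s+CU_s\,P_s(\sigma_0^2\ge c_1U_s)^{1/4}.$$

Hence there are constants $c_1,c_2\in(0,1)$ with $P_s(\sigma_0^2\ge c_1U_s)\ge c_2$.

Put $\delta=c_1c_2/2$, and let $T$ be the first $u\in(s,-1]$ with $U_u\le\delta U_s$, or $T=\infty$ if there is none. Markov's inequality at time $T$ gives $c_2\le P_s(T=\infty)+c_2/2$. Thus $P_s(T<\infty)\le1-c_2/2$.

We next bound the overshoot, dividing all quantities by the appropriate power of $U_s$ so that $U_s=1$. Write $\sigma_0=F_u+\varepsilon_u\sigma_uG_u$, where $F_u$ does not involve $\varepsilon_u$. Put $A_u^2=E_{u-1}F_u^2$ and $v_u^2=\sigma_u^2EG_u^2$. Then $U_{u-1}=A_u^2+v_u^2$ and $\sqrt{U_u}\ge A_u-|\varepsilon_u|v_u$.

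Let $x^2\le\delta/8$. The values of $\varepsilon_u$ for which $U_u\le x^2$ form a set of diameter at most $2x/v_u$. On $\{T\ge u\}$, either $v_u^2>\delta/2$, or $U_u\le x^2$ requires $|\varepsilon_u|v_u\ge\sqrt{\delta/8}$. On this event, therefore,

$$P_{u-1}(U_u\le x^2)\le C\min(x/v_u,v_u^4)\le Cx^{2/5}v_u^2 .$$

By (4), $\sum_{s<u<0}E_sv_u^2\le CU_s$. So $P_s(T<\infty,\ U_T\le x^2U_s)\le Cx^{2/5}$. By Hölder's inequality there is $\gamma>0$, independent of $s$, with

$$E_s\big[(U_T/U_s)^{-\gamma/2};\,T<\infty\big]\le1-c_2/4 .$$

On $\{T=\infty\}$ we have $\sigma_0^2=U_{-1}>\delta U_s$. Backward induction on $s$ yields $E_s|\sigma_0|^{-\gamma}\le4c_2^{-1}(\delta U_s)^{-\gamma/2}$. Let $s\to-\infty$, so that $U_s\to E\sigma_0^2$, to obtain (a).

(b) The sequence $u_j=(j+1)^{d-1}$, $j\ge0$, is log-convex, bounded and not summable. By Kaluza (1928), $u_k=\sum_{j=1}^kq_ju_{k-j}$ for $k\geq1$, where $q_j\ge0$, $\sum q_j=1$ and $q_1=2^{d-1}$. Set $\varepsilon_s=0$ for $s<-k$. Then (1) becomes

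$$\sigma_t=(q_1+c\varepsilon_{t-1})\sigma_{t-1}+\sum_{j\ge2}q_j\sigma_{t-j},\qquad \sigma_t=a\ \text{ for }t\le-k.$$

Under (R), the variables $\omega_s=\log(q_1+c\varepsilon_s)$ are independent and bounded. Moreover, $\sigma_0$ is a polynomial in the $e^{\omega_s}$ with nonnegative coefficients, so $\log\sigma_0$ is convex in $\omega$.

We follow the concentration argument used for pinning models by Caravenna *et al.* (2017). Uniformly in $k$, we have $E\sigma_0=a$, $E\sigma_0^2\le C$ and, by (4), $E\|\nabla_\omega\sigma_0\|^2\le C$. By the Paley–Zygmund and Markov inequalities, the event $\{\sigma_0\ge a/2,\ \|\nabla\log\sigma_0\|\le C\}$ has probability at least $1/C$. By convexity, its points are at distance at least $x/C$ from the convex set $\mathcal C=\{\sigma_0\le e^{-x}a/2\}$.

For independent coordinates in an interval of length $l$ and any convex set $\mathcal C$, Talagrand (1995) gives $P(\mathcal C)P(\operatorname{dist}(\omega,\mathcal C)\ge t)\le e^{-t^2/4l^2}$. Hence $P(\sigma_0\le e^{-x}a/2)\le Ce^{-x^2/C}$, uniformly in $k$. Fatou's lemma concludes the proof. □

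## 3. Estimation

### 3.1. Estimation given the finite past

Let $L=\lceil\log n\rceil$ and $n_0=n/L$. Divide $(n_0,n]$ into $L^2$ intervals of equal length. Regard $\bar Y_t$ as a function on $D$, with the Sobolev norm $\|g\|^2=\int_D(g^2+g'^2+g''^2)$. On each interval $I$, minimize

$$\sum_{t\in I}\left(\frac{X_t^2-(p(t)+c'\bar Y_t(d'))^2}{1+\|\bar Y_t\|^2}\right)^2\tag{5}$$

over $(d',c')\in D\times[c_l,c_u]$ and over polynomials $p$ of degree at most $L$ that map $I$ into $[a_l,a_u]$. The self-weighting follows Francq and Zakoïan (2010). Let $\hat m$ equal the fitted polynomial on each interval, and take $(\hat d_n,\hat c_n)$ from the last interval.

Write $(x)_z=\Gamma(x+z)/\Gamma(x)$. For $\tau'=1-d'>\frac12$ and $\lambda\ge1$, define a real function $\mu_{d',\lambda}\in L^2(0,1)$ by

$$\int_0^1u^z\mu_{d',\lambda}(u)\,du=\frac{(\tau'+i\lambda)_z(\tau'-i\lambda)_z}{(2\tau')_z(\tau')_z}.\tag{6}$$

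It exists by the Paley–Wiener theorem, since the right side is analytic and $O((1+|z|)^{-\tau'})$ on $\operatorname{Re}z\ge-\frac12$. Its integral is 1.

Let $\tilde d$ be $\hat d_n$ rounded up to a multiple of $1/L$. For large $n$, set

$$\lambda=\frac{\tilde d\log n-\sqrt{\log n}}{\pi},\qquad \hat a_n=\int_0^1\hat m\big(n_0+(n-n_0)u\big)\,\mu_{\tilde d,\lambda}(u)\,du.$$

No tuning constant depends on unknown quantities.

**Theorem 1.** *Under* (A1) *and* (A2), *$|\hat d_n-d|+|\hat c_n-c|=O_P(n^{-1/2}\log^5n)$ and*

$$(n\log^2n)^{1/2-d}(\hat a_n-a)\xrightarrow{d}N(0,V(d)).$$

*The same holds, with centering at $a_n$, if the true intercept is $a_n\to a$.*

**Proof.** Changing the intercept multiplies the process by a constant. All bounds below and in Lemma 2 are uniform when this constant is close to 1, so we treat a fixed $a$.

The first assertion is contained in Lemma 2. It implies that, with probability tending to one, $\tilde d$ is one of two deterministic numbers within $2/L$ of $d$. Fix either of them and write $\mu=\mu_{\tilde d,\lambda}$. By Lemma 1(a), $\|\mu\|_1\le CLn^de^{-\sqrt{\log n}}$. Hence (3) and Lemma 2 give

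$$\hat a_n-a=c\sum_{s\ge0}w(s)X_{-s}+o_P(r_n^{-1}),\qquad w(s)=\int_0^1\big(n_0+(n-n_0)u+s\big)^{d-1}\mu(u)\,du.$$

Let $T=n(d\log n/\pi)^2$. Then $(n-n_0)\lambda^2/T\to1$ and $n_0/T\to0$. Lemma 1(a) and the $L^2$-continuity of shifts and dilations show that $x\mapsto T^\tau w(Tx)$ converges to $g_\infty$ in $L^2(0,\infty)$. Since $|w'(s)|\le\|\mu\|_1(n_0+s)^{d-2}$, replacing $Tx$ by $\lfloor Tx\rfloor$ changes this function by at most $n^{d-1+o(1)}$ in $L^2$.

Define

$$S_n(g)=T^{1/2}\sum_{s\ge0}X_{-s}\int_{s/T}^{(s+1)/T}g(x)\,dx .$$

Then $ES_n(g)^2\le EX_0^2\,\|g\|_2^2$. For both values of $\tilde d$ we therefore have

$$T^\alpha(\hat a_n-a)=cS_n(g_\infty)+o_P(1).$$

The $X_t$ are stationary ergodic martingale differences. By the invariance principle (Billingsley (1968), Theorem 23.1), $S_n(g)\to N(0,EX_0^2\|g\|_2^2)$ for step functions $g$. The variance bound extends this to all $g\in L^2$. Finally, $\|g_\infty\|_2^2=K_d$ and $r_n=(\pi/d)^{2\alpha}T^\alpha$. □

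*Remark 1.* Since $(\hat d_n-d)\log n\to0$ in probability, both $r_n$ and $V(d)$ may be replaced by plug-in estimates. This gives confidence intervals for $a$.

### 3.2. Optimality

Keep $c$, $d$ and $f$ fixed. Let $\mathbf P_{a'}$ be the law of $(X_1,\dots,X_n)$ when the intercept is $a'$, and let $\mathbf E_{a'}$ be its expectation.

**Theorem 2.** *Assume* (A1), (A2) *and* (F), *and let $\gamma\in(0,2]$ satisfy $E|\sigma_0|^{-\gamma}<\infty$. Let $\mathcal L$ be bounded, continuous, even and nondecreasing on $[0,\infty)$. Then all estimators $\tilde a_n$, even those using $c$, $d$ and $f$, satisfy*

$$\lim_{A\to\infty}\liminf_{n\to\infty}\sup_{|h|\le A}\mathbf E_{a+h/r_n}\,\mathcal L\big(r_n(\tilde a_n-a)-h\big)\ \ge\ E\,\mathcal L\Big(\sqrt{V(1/\gamma-\alpha)}\,Z\Big),$$

*where $Z$ is standard normal. Moreover, $\mathbf P_{a+h/r_n}$ is contiguous with respect to $\mathbf P_a$ for every $h$.*

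**Proof.** Fix $\nu>1/\gamma-\alpha$ and $\epsilon>0$, and take the measures $Q_{n,h}$ of Lemma 4. They are contiguous with respect to $P$ by part (i) of that lemma. Part (ii) then gives the second assertion. It also allows us to replace $\mathbf P_{a+h/r_n}$ by $Q_{n,h}$ in the risk, for any finite set of values $h$.

By (i), every subsequence of the experiments $(Q_{n,h})_h$ has a further subsequence converging to a Gaussian shift experiment. Its information is at most $(1+\epsilon)^2/V(\nu)$. The Hájek–Le Cam minimax theorem (van der Vaart (1998), Chapters 8 and 9) gives the bound with variance $V(\nu)/(1+\epsilon)^2$. Let $\epsilon\downarrow0$ and $\nu\downarrow1/\gamma-\alpha$. □

**Corollary 1.** *Assume* (A1), (A2) *and* (F).

(a) *The rate $r_n$ is optimal. In particular, no estimator satisfies $r_n(\tilde a_n-a)\to0$ in probability for all $a$ in an open interval.*

(b) *If $E\sigma_0^{-2}<\infty$, and in particular under* (R), *the bound of Theorem 2 holds with variance $V(d)$, and $\hat a_n$ attains it.*

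(c) *For every $\theta$ satisfying* (A2), *some density satisfies* (A1), (F) *and* (R). *Thus $V(d)$ is the smallest local asymptotic minimax variance that can be guaranteed for all laws in* (A1).

**Proof.** (a) Theorem 2 applies by Proposition 2(a). Suppose that $\varphi_n(a)=\mathbf P_a(r_n|\tilde a_n-a|\ge\frac12)\to0$ on an interval. By bounded convergence, the integral of $\varphi_n(a+1/r_n)$ over a smaller interval tends to zero. So $\varphi_n(a+1/r_n)\to0$ for some $a$, along a subsequence. By contiguity, also $\mathbf P_{a+1/r_n}(r_n|\tilde a_n-a|\ge\frac12)\to0$. These two statements are incompatible.

(b) Take $\gamma=2$, so that $1/\gamma-\alpha=d$, and apply Theorem 1.

(c) Take a two-point law with mean 0 and variance 1 whose lower atom is close to zero. Approximate it by a density $g^2$, where $g\in C_c^\infty$ is positive exactly on a slightly larger interval than the one between the atoms. Then standardize. □

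## 4. Final remarks

The optimal rate is now known for every $d\in(0,\frac12)$ and every innovation law satisfying (A1) and (F). The optimal constant is known for each such law with $E\sigma_0^{-2}<\infty$, and in the distribution-free sense of Corollary 1(c).

We have not determined the constant for a fixed law with $E\sigma_0^{-2}=\infty$, such as the normal law. There our results only place it between $V(1/\gamma-\alpha)$ and $V(d)$. For normal innovations we conjecture the value $V(\frac12+d)$. The corresponding lower bound would follow from Theorem 2 if $E|\sigma_0|^{-\gamma}$ were shown to be finite for all $\gamma<1$.

The rate for $(\hat d_n,\hat c_n)$ is a by-product and is not claimed to be optimal. The finite-sample behavior of the estimator has not been studied.

## Appendix

We use standard facts about a polynomial $p$ of degree at most $J$ on an interval $I$, with supremum norm $\|p\|_I$. Its variation on $I$ is at most $2J\|p\|_I$. On an adjacent interval of comparable length it is bounded by $C^J\|p\|_I$. Furthermore,

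$$|I|\,\|p\|_I^2\le(J+1)^2\int_Ip^2,\qquad \sum_{t\in I}p(t)^2=\big(1+O(J^3/|I|)\big)\int_Ip^2.\tag{7}$$

By summation by parts, $|\sum_{t\in I}\langle g(t),v_t\rangle|$ is at most the supremum plus the variation of $g$, multiplied by the largest norm of a partial sum of the $v_t$.

Define

$$Hy(u)=\int_0^\infty(u+s)^{d-1}y(s)\,ds,\qquad H^*\mu(s)=\int_0^1(u+s)^{d-1}\mu(u)\,du.$$

**Lemma 1.** *Let $\lambda\to\infty$.*

(a) *If $d'\to d$, then $\|\mu_{d',\lambda}\|_2\le C\lambda e^{\pi\lambda}$. Moreover, $s\mapsto\lambda^{2\tau}H^*\mu_{d',\lambda}(\lambda^2s)$ converges in $L^2(0,\infty)$ to a function $g_\infty$ with $\|g_\infty\|_2^2=K_d$.*

(b) *There are $y_\lambda\in L^2(0,\infty)$ with*

$$\|y_\lambda\|_2^2\le(1+o(1))\lambda^{4\alpha}/K_d,\qquad \int_0^1(Hy_\lambda-1)^2\le C\lambda^{4\alpha}e^{-2\pi\lambda}.$$

**Proof.** Write $M(z)=\int_0^1u^z\mu(u)\,du$ and $\langle\xi\rangle=1+|\xi|$. For $z=-\alpha+i\xi$, the beta integral gives

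$$\int_0^\infty s^{-1/2+i\xi}H^*\mu(s)\,ds=M(z)B(\xi),\qquad B(\xi)=\frac{\Gamma(\frac12+i\xi)\Gamma(\alpha-i\xi)}{\Gamma(\tau)}.\tag{8}$$

By Stirling's formula, $|B(\xi)|\asymp\langle\xi\rangle^{-d}e^{-\pi|\xi|}$.

(a) For the function (6) and $\beta\in\{\alpha,\frac12\}$, Stirling's formula gives

$$|M(-\beta+i\xi)|\asymp\lambda^{1-2\tau'}\big(\langle\xi+\lambda\rangle\langle\xi-\lambda\rangle\big)^{\tau'-\beta-1/2}\langle\xi\rangle^{1+2\beta-3\tau'}e^{\pi\min(|\xi|,\lambda)}.$$

For $\beta=\frac12$ this is at most $C\lambda e^{\pi\lambda}\langle\xi\rangle^{-\tau'}$. Plancherel's theorem proves the first claim.

The transform (8) of the rescaled function is $\lambda^{-2z}M(z)B(\xi)$. Since $(\tau'+i\lambda)_z(\tau'-i\lambda)_z\sim\lambda^{2z}$, it converges pointwise to

$$\frac{\Gamma(2\tau)\Gamma(\alpha-i\xi)}{\Gamma(1+\alpha+i\xi)},$$

which has modulus $\Gamma(2\tau)/|\alpha+i\xi|$. The ratios $\langle\xi\pm\lambda\rangle/\lambda$ lie between $1/(C\langle\xi\rangle)$ and $C\langle\xi\rangle$. The estimate with $\beta=\alpha$ therefore gives the majorant $C\langle\xi\rangle^{-1+5|d'-d|}$. So the convergence holds in $L^2$, and $\|g_\infty\|_2^2=\Gamma(2\tau)^2/(2\alpha)=K_d$.

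(b) We use a Szegő-type factorization. The function

$$\Phi(z)=\frac{\pi}{\cosh\pi\lambda}\cdot\frac{\Gamma(\tau+z)\Gamma(2\alpha+z)}{\Gamma(\tau)\,\Gamma(\tau+i\lambda+z)\,\Gamma(\tau-i\lambda+z)}$$

is bounded and analytic on $\operatorname{Re}z\ge-\alpha$. Since $|\Gamma(\frac12+iy)|^2=\pi/\cosh\pi y$,

$$|\Phi(-\alpha+i\xi)|^2=|B(\xi)|^2\Big(1+\frac{\sinh^2\pi\xi}{\cosh^2\pi\lambda}\Big)\le|B(\xi)|^2+\delta^2,\qquad\delta^2=Ce^{-2\pi\lambda}.$$

On $L^2((0,1),u^{2d}du)$ consider the equivalent squared norm

$$q(\mu)=\|H^*\mu\|_2^2+\delta^2\int_0^1\mu^2u^{2d}\,du=\frac1{2\pi}\int|M(-\alpha+i\xi)|^2\big(|B(\xi)|^2+\delta^2\big)\,d\xi .$$

The product $M\Phi$ belongs to the Hardy space $H^2$ of the half-plane $\operatorname{Re}z>-\alpha$. The bound for point evaluation at 0 gives

$$q(\mu)\ge v\Big(\int_0^1\mu\Big)^2,\qquad v=2\alpha\Phi(0)^2\sim K_d\lambda^{-4\alpha}.$$

Let $\mu_0$ represent the functional $\mu\mapsto\int\mu$ in the inner product of $q$. Then $q(\mu_0)\le1/v$. The function $y_\lambda=H^*\mu_0$ satisfies $Hy_\lambda-1=-\delta^2u^{2d}\mu_0$ almost everywhere on $(0,1)$. Hence $\|y_\lambda\|_2^2\le1/v$ and $\int_0^1(Hy_\lambda-1)^2\le\delta^2/v$. □

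**Lemma 2.** *Under* (A1) *and* (A2),

$$\sup_{n_0<t\le n}|\hat m(t)-m(t)|+|\hat c_n-c|+|\hat d_n-d|=O_P(n^{-1/2}L^5).$$

**Proof.** Let $I$ be one of the intervals. Its length $\ell$ is at most $n_0/L$. At its left endpoint, the $k$th Taylor coefficient of $m-a$ has $L^2$ norm at most $Cn_0^{-\alpha-k}$. Let $p^*$ be the Taylor polynomial of $m$ of degree $L$. On an $\mathcal F_0$-measurable event of probability tending to one, $p^*$ is admissible in (5) and $\|m-p^*\|_I\le1/n$, for all $I$ simultaneously. We work on this event.

Let $\mathcal H$ be the Sobolev space used in (5). Evaluation at $d'$ is represented by some $e_{d'}\in\mathcal H$ that is continuously differentiable in $d'$. Let $Y_t(d')=\sum_{j\ge1}j^{d'-1}X_{t-j}$. Let $\zeta_t$ and $\bar\zeta_t$ be the unit vectors in $\mathbb R\oplus\mathcal H$ in the directions $(1,Y_t)$ and $(1,\bar Y_t)$.

For the minimizer $(p,c',d')$ on $I$, put

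$$\eta(t)=(p(t),c'e_{d'}),\qquad\eta^*(t)=(p^*(t),ce_d),\qquad A(t)=\eta(t)^{\otimes2}-\eta^*(t)^{\otimes2},$$

and $\rho=\|p-p^*\|_I+|c'-c|+|d'-d|$. The supremum and variation of $A$ on $I$ are at most $CL\rho$. Those of $A^{\otimes2}$ are at most $CL\rho^2$.

By (3),

$$\frac{X_t^2}{1+\|\bar Y_t\|^2}=\langle\eta^*(t),\bar\zeta_t\rangle^2+\xi_t+O(1/n),\qquad \xi_t=\frac{(\varepsilon_t^2-1)\sigma_t^2}{1+\|\bar Y_t\|^2}.$$

The $\xi_t$ are martingale differences with bounded conditional variances. Comparing (5) at the minimizer and at $(p^*,c,d)$, and summing by parts, we get

$$\sum_{t\in I}\langle A(t),\bar\zeta_t^{\otimes2}\rangle^2\le C\rho\,(\ell/n+LM_I).\tag{9}$$

Here $M_I$ is the largest norm of a partial sum of $\xi_t\bar\zeta_t^{\otimes2}$ in $I$. Doob's inequality gives $\max_IM_I=O_P(\sqrt n)$.

Next, $\zeta_t^{\otimes4}$ is a bounded Lipschitz function of $Y_t$, and $E\|Y_t-\bar Y_t\|$ decays polynomially in $t$. Apply Proposition 1(b) and sum by parts. Uniformly in $I$, the left side of (9) equals

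$$\sum_{t\in I}\Psi(\eta(t),\eta^*(t))+\ell\rho^2\,O_P(n^{-\epsilon})$$

for some $\epsilon>0$, where $\Psi(\eta,\eta^*)=E[\langle\eta-\eta^*,\zeta_0\rangle^2\langle\eta+\eta^*,\zeta_0\rangle^2]$ for nonrandom arguments.

Write $(p(t)-p^*(t),c'-c,d'-d)=rv$ with $r\ge0$ and $|v|=1$. Then

$$\eta-\eta^*=r\Big(v_1,\ v_2e_{d'}+cv_3\frac{e_{d'}-e_d}{d'-d}\Big),$$

where the quotient is extended continuously to $d'=d$. Apply the vector in parentheses to $(1,Y_0)$. The result is a nonzero affine form in the $X_{-j}$, as its constant and first two coefficients show. The same holds for $\eta+\eta^*$, because $c'+c>0$. By Proposition 1(a) and compactness, $\Psi\ge r^2/C$.

By (7), the left side of (9) is thus at least $\ell\rho^2/(CL^2)$ for all $I$, with probability tending to one. Therefore $\rho=O_P(L^3\sqrt n/\ell)=O_P(n^{-1/2}L^5)$, uniformly in $I$. □

For the last two lemmas, assume the conditions of Theorem 2 and fix $\nu>1/\gamma-\alpha$. Put

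$$\kappa=\frac\alpha8,\qquad m_0=n^{\kappa\gamma/4},\qquad K=\frac{2+2/\gamma}{\alpha},\qquad m_1=\lceil n^K\rceil,\qquad J=\Big\lceil\Big(K+3+\frac2\gamma\Big)\frac{\log n}{\log\log n}\Big\rceil .$$

Note that $C^J=n^{o(1)}$. Starting at $-m_1$, form consecutive blocks $I_1,\dots,I_{N+1}$, each of the form $(s',s'']$ with negative integer endpoints. Choose them so that the distance $\rho_i$ of $I_i$ from the origin satisfies $|I_i|\asymp\rho_i/\log n$ and $\rho_{N+1}\asymp m_0$. Then $N=O(\log^2n)$.

By Taylor's formula, for every $t\ge1$ and $i\le N$ there is a polynomial $p$ of degree at most $J$ with

$$|(t-s)^{d-1}-p(s)|\le(C/\log n)^J\le n^{-2-2/\gamma}/m_1,\qquad s\in I_i\cup I_{i+1}.\tag{10}$$

**Lemma 3.** *There are numbers $x_s$ with the following properties. They vanish outside the blocks and on blocks with $\rho_i<n_0/2$. On each $I_i$ they are given by a polynomial of degree at most $J$ bounded by $C\rho_i^{-1/2}\log^2n$. Finally,*

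$$\limsup_n\sum_sx_s^2\le\frac{E\sigma_0^2}{V(\nu)},\qquad \sum_{t=1}^n\Big|r_n^{-1}+\sum_sb_{t-s}x_s\Big|^\gamma\to0.$$

**Proof.** Let $\lambda=\nu\log n/\pi$ and $n_1=n+n_0$. By Lemma 1(b) and averaging over $n'\in[n_0-1,n_0]$, some such $n'$ satisfies

$$\sum_{t=1}^n\big(Hy_\lambda((t+n')/n_1)-1\big)^2\le n^{1-2\nu+o(1)}.$$

Put $y(s)=-(cr_nn_1^d)^{-1}y_\lambda((-s-n')/n_1)$ for $s<-n'$, and $y(s)=0$ otherwise. Then $\limsup\|y\|_2^2\le E\sigma_0^2/V(\nu)$ and

$$c\int(t-s)^{d-1}y(s)\,ds=-r_n^{-1}Hy_\lambda((t+n')/n_1).$$

On $I_i$, let $x$ be the polynomial of degree at most $J$ with $\sum_{I_i}p(s)x_s=\int_{I_i}py$ for all $p$ of degree at most $J$. Taking $p=x$ and using (7) gives $\sum_{I_i}x_s^2\le(1+o(1))\int_{I_i}y^2$. The stated bounds on $x$ follow.

By (10), and by the Cauchy–Schwarz inequality on $(-\infty,-m_1]$, the sum $\sum_sb_{t-s}x_s$ differs from $c\int(t-s)^{d-1}y(s)\,ds$ by $O(n^{-2-2/\gamma})$. By Hölder's inequality, the last sum in the lemma is at most $n^{1-\gamma(\alpha+\nu)+o(1)}+o(1)$. This tends to zero. □

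The next lemma hides a change of the intercept in the unobserved past. Steering a process with memory by a change of measure is an idea familiar from the coupling method of Hairer (2005).

**Lemma 4.** *For every $\epsilon>0$ there are probability measures $Q_{n,h}\ll P$, $h\in\mathbb R$, random variables $W_n$ and numbers $\iota_n$ with $\limsup\iota_n\le(1+\epsilon)^2/V(\nu)$, such that for each $h$:*

(i) *$\log(dQ_{n,h}/dP)=hW_n-h^2\iota_n/2+o_P(1)$, and $W_n\to N(0,\iota)$ along any subsequence with $\iota_n\to\iota$;*

(ii) *the total variation distance between $\mathbf P_{a+h/r_n}$ and the law of $(X_1,\dots,X_n)$ under $Q_{n,h}$ tends to zero.*

**Proof.** *Step 1: tilting one innovation.* By truncation, choose a bounded function $\phi$, supported in a compact subinterval of $\{f>0\}$, and a compactly supported Lipschitz function $\psi$, such that

$$E\phi(\varepsilon_0)=0,\qquad E\varepsilon_0\phi(\varepsilon_0)=-1,\qquad E\phi(\varepsilon_0)^2\le1+\epsilon,$$

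$$E\sigma_0\psi(\sigma_0)=1,\qquad E\psi(\sigma_0)^2\le(1+\epsilon)/E\sigma_0^2 .$$

For small $u$, let $S_u$ be the increasing map that sends the density $f(1+u\phi)$ to $f$. It is the identity outside that subinterval, and $f$ is bounded below inside it. Hence $|S_u(x)-x|\le C|u|$. The mean of $S_u(x)-x$ under $f(1+u\phi)$ is $u$, so its mean under $f$ is $u+O(u^2)$.

*Step 2: construction.* Let $a'=a+h/r_n$, and let $s_0$ be the right endpoint of $I_N$. For $s\in I_1\cup\dots\cup I_N$ put

$$\varepsilon_s'=S_{u_s}(\varepsilon_s),\qquad u_s=g_s\psi(\sigma_s),\qquad g_s=hx_s+z_s,$$

with corrections $z_s$ defined below. At all other times put $\varepsilon'_s=\varepsilon_s$. Let $(X',\sigma')=(a'/a)(X,\sigma)$ up to time $-m_1$. Continue this process by (1), with intercept $a'$ and innovations $\varepsilon'$.

Write $e_s=X_s'-X_s-g_s$. Set $z=0$ outside $I_2\cup\dots\cup I_{N+1}$. On $I_{i+1}$, let $z^*$ be the polynomial of degree at most $J$ with

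$$\sum_{I_{i+1}}p(s)z_s^*=-\sum_{I_i}p(s)e_s\quad\text{for all }p\text{ of degree at most }J.\tag{11}$$

If $\|z^*\|_{I_{i+1}}\le n^{-\kappa}\rho_{i+1}^{-1/2}$, accept it and set $z=z^*$ on this block. Otherwise set $z=0$ there. The $u_s$ are predictable. On $I_i$, $g$ is a polynomial bounded by

$$\bar g_i=C\rho_i^{-1/2}\big(n^{-\kappa}+1\{\rho_i\ge n_0/2\}\log^2n\big).$$

Define $dQ_{n,h}/dP=\prod(1+u_s\phi(\varepsilon_s))$, the product running over $I_1\cup\dots\cup I_N$. Under $Q_{n,h}$ the $\varepsilon_s'$ are i.i.d. with density $f$. Thus $X'$ is the stationary LARCH process with intercept $a'$.

*Step 3: proof of* (i). Put

$$W_n=\sum_sx_s\psi(\sigma_s)\phi(\varepsilon_s),\qquad\iota_n=E\psi(\sigma_0)^2\,E\phi(\varepsilon_0)^2\sum_sx_s^2 .$$

We have $\max|u_s|\to0$ and $\sum z_s^2\le Cn^{-2\kappa}\log m_1\to0$. Proposition 1(b) and summation by parts on each block give $\sum x_s^2(\psi(\sigma_s)^2-E\psi(\sigma_0)^2)\to0$ in probability. Expanding the logarithm and applying the martingale central limit theorem proves (i). In particular, $Q_{n,h}$ is contiguous with respect to $P$.

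*Step 4: all corrections are accepted.* We work under $P$. Define

$$\Delta_t=\frac h{r_n}+\sum_{s<t,\ s\le s_0}b_{t-s}(X_s'-X_s)+\sum_{s_0<s<t}b_{t-s}z_s .$$

For $s\le s_0$ we have $\Delta_s=\sigma_s'-\sigma_s$. With $\omega_s=\varepsilon_s'-\varepsilon_s$,

$$X_s'-X_s=\Delta_s\varepsilon_s+(\Delta_s+\sigma_s)\omega_s,\qquad|\omega_s|+|\sigma_s\omega_s|\le C|g_s|.$$

For $t\le0$, both $|h|/r_n$ and $\sum_{s<t}b_{t-s}|g_s|$ are bounded by

$$w_t=C\big(n_0^{-\alpha}\log^2n+n^{-\kappa}(1+|t|)^{-\alpha}\big).$$

This bound increases with $t$ and tends to zero uniformly. The terms $\Delta_s\varepsilon_s$ are orthogonal. So $\delta_t=\sup_{s\le t}\|\Delta_s\|_2$, which is finite, satisfies $\delta_t\le Cw_t+(\sqrt b+Cw_t)\delta_t$. Since $b<1$,

$$\|\Delta_t\|_2\le Cw_t,\qquad t\le0.\tag{12}$$

By Step 1,

$$e_s=\big[\Delta_s\varepsilon_s+\sigma_s(\omega_s-E_{s-1}\omega_s)\big]+\Delta_s\omega_s+O(g_s^2)+g_s\big(\sigma_s\psi(\sigma_s)-1\big).$$

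The bracket is a martingale difference. Let $T_i$ be the largest absolute partial sum of the $e_s$ in $I_i$, and write $w=w_{-\rho_i}$. Doob's inequality, (12) and Proposition 1(b) with $\delta=\alpha$ give

$$ET_i\le C|I_i|\Big[(w+\bar g_i)|I_i|^{-1/2}+w\bar g_i+\bar g_i^2+J\bar g_i|I_i|^{-2\kappa}\Big].$$

Taking $p=z^*$ in (11), the polynomial inequalities yield $\|z^*\|_{I_{i+1}}\le n^{o(1)}T_i/|I_i|$. By Markov's inequality, the probability of rejection on $I_{i+1}$ is at most

$$n^{o(1)}\Big[n^{\kappa-\alpha}+\rho_i^{-\alpha}+\big(1+n^\kappa1\{\rho_i\ge n_0/2\}\big)\big(\rho_i^{-2\kappa}+n^{-\alpha}\big)\Big]\le n^{o(1)}\big(n^{-\kappa}+m_0^{-2\kappa}\big).$$

Since $N=O(\log^2n)$, all corrections are accepted with probability tending to one.

*Step 5: proof of* (ii). On this event, for $t\ge1$,

$$\Delta_t=h\Big(r_n^{-1}+\sum_sb_{t-s}x_s\Big)+\sum_{s\le-m_1}b_{t-s}(X_s'-X_s)+\sum_{i=1}^N\Big(\sum_{I_i}b_{t-s}e_s+\sum_{I_{i+1}}b_{t-s}z_s\Big).$$

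The second term has $L^2$ norm at most $Cm_1^{-\alpha}\le Cn^{-2-2/\gamma}$. By (10), (11) and $E|e_s|\le C$, the third has $L^1$ norm at most $Cn^{-2-2/\gamma}$ on this event. With probability tending to one, their sum is therefore at most $n^{-2/\gamma}$ in absolute value for all $1\le t\le n$.

There are $O(m_0)$ times $t\in(s_0,0]$. By (12), with probability tending to one, $|\Delta_t|+|z_t|\le m_0n^{-\kappa}$ at all of them. Note that $m_0(m_0n^{-\kappa})^\gamma\to0$. Lemma 3 and $E|\sigma_0|^{-\gamma}<\infty$ now give

$$\sum_{s_0<t\le n}\frac{(|\Delta_t|+|z_t|)^\gamma}{|\sigma_t|^\gamma}\to0\tag{13}$$

in $P$-probability. By contiguity, (13) also holds in $Q_{n,h}$-probability.

Under $Q_{n,h}$, compare the sequences $(X_t+z_t)_{s_0<t\le n}$ and $(X_t')_{s_0<t\le n}$, each jointly with $(\varepsilon_s)_{s\le s_0}$. Given a common history, their next terms have the laws of $z_t+\sigma_t\varepsilon$ and $(\sigma_t+\Delta_t)\varepsilon$, where $\varepsilon$ has density $f$. By (F), the squared Hellinger distance between these laws is at most

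$$C\min\big(1,(|\Delta_t|+|z_t|)^2/\sigma_t^2\big).$$

Since $\gamma\le2$, the sum of these squared distances tends to zero in probability by (13).

For two sequences of laws with the same initial distributions, convergence of this sum to zero in probability under one of them implies that their total variation distance tends to zero (Jacod and Shiryaev (2003), Section V.4). Finally, $z_t=0$ for $t\ge1$, and $(X_1',\dots,X_n')$ has law $\mathbf P_{a'}$ under $Q_{n,h}$. This proves (ii). □

## References

Bardet, J.-M. (2021). A new estimator for LARCH processes. arXiv:2110.12721.

Beran, J. and Schützner, M. (2009). On approximate pseudo-maximum likelihood estimation for LARCH-processes. *Bernoulli* **15** 1057–1081.

Billingsley, P. (1968). *Convergence of Probability Measures*. Wiley.

Caravenna, F., Toninelli, F.L. and Torri, N. (2017). Universality for the pinning model in the weak coupling regime. *Ann. Probab.* **45**. arXiv:1505.04927.

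Demanet, L. and Townsend, A. (2019). Stable extrapolation of analytic functions. *Found. Comput. Math.* **19**. arXiv:1605.09601.

Francq, C. and Zakoïan, J.-M. (2010). Inconsistency of the MLE and inference based on weighted LS for LARCH models. *J. Econometrics* **159** 151–165.

Giraitis, L., Robinson, P.M. and Surgailis, D. (2000). A model for long memory conditional heteroscedasticity. *Ann. Appl. Probab.* **10** 1002–1024.

Grabovsky, Y. and Hovsepyan, N. (2021). Optimal error estimates for analytic continuation in the upper half-plane. *Comm. Pure Appl. Math.* **74**. arXiv:1812.05715.

Grublytė, I., Surgailis, D. and Škarnulis, A. (2017). QMLE for quadratic ARCH model with long memory. *J. Time Ser. Anal.* **38**. arXiv:1509.06422.

Hairer, M. (2005). Ergodicity of stochastic differential equations driven by fractional Brownian motion. *Ann. Probab.* **33** 703–758.

Jacod, J. and Shiryaev, A.N. (2003). *Limit Theorems for Stochastic Processes*, 2nd ed. Springer.

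Kaluza, T. (1928). Über die Koeffizienten reziproker Potenzreihen. *Math. Z.* **28** 161–170.

Robinson, P.M. (1991). Testing for strong serial correlation and dynamic conditional heteroskedasticity in multiple regression. *J. Econometrics* **47** 67–84.

Talagrand, M. (1995). Concentration of measure and isoperimetric inequalities in product spaces. *Publ. Math. IHÉS* **81** 73–205.

Truquet, L. (2014). On a family of contrasts for parametric inference in degenerate ARCH models. *Econometric Theory* **30**.

van der Vaart, A.W. (1998). *Asymptotic Statistics*. Cambridge University Press.
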